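\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\h}{{\rm h}}
\newcommand{\ez}{e_{\rm z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bb}{\mathsf b}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\JJ}{\mathsf J}
\newcommand{\OO}{\mathsf O}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\ub}{\overline u}
\newcommand{\wh}{\widehat}
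\newcommand{\wt}{\widetilde}
\newcommand{\eqdef}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Rotating fluids over topography]{The exact rate of convergence for rotating fluids over topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fast rotation and vanishing viscosity limit of the Navier-Stokes equations in an ocean with variable depth and shores, for well-prepared data. When the isobaths are parallel to the coast of a convex island, Chemin, Fanelli and Gallagher proved convergence to a linearly damped flow, locally in time and without a rate. For closed isobaths which need not be parallel and for data of finite type, we prove that the error, measured uniformly in time, is exactly of order~$\e^{\min\{1/2,\gamma\}}$. The exponent~$\gamma$ is explicit and is governed by the isobaths along which the bottom is horizontal. The Ekman spirals are the principal part of the error if and only if~$\gamma>1/2$. Without the finite type assumption, the convergence can be arbitrarily slow. The convergence itself is obtained for Lipschitz currents which need not vanish on the shore, up to the energy stability threshold of the Ekman layer.
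\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This text is concerned with the speed at which a rapidly rotating, slightly viscous fluid approaches its geostrophic limit in an ocean of variable depth. Two sources of error compete: the Ekman layers, and thin jets which form along the isobaths where the slope of the bottom vanishes.

\subsection{Setting of the problem}

Let~$\cO$ be an open subset of~$\R^2$ and let~$\vf:\cO\to\,]0,H]$ be continuous. In the ocean
\[
\Omega\eqdef\bigl\{(x_\h,z)\in\cO\times\R\,/\ -\vf(x_\h)<z<0\bigr\}
\]
we study, for a fixed~$\beta>0$ and a small Rossby number~$\e$, the system
\[
\left\{\begin{array}{c}
\displaystyle\partial_tu_\e+u_\e\cdot\nabla u_\e-\e\beta\Delta u_\e+\frac1\e\,\ez\wedge u_\e=-\frac1\e\nabla p_\e\,,\\[2mm]
\dive u_\e=0\andf {u_\e}_{|\partial\Omega}=0\,.
\end{array}\right.\tag*{$(NSC_\e)$}
\]
The norm and the scalar product of~$L^2(\Omega)$ are written~$\|\cdot\|$ and~$(\cdot|\cdot)$. We call~$\cV$ the space of divergence free fields in~$H^1_0(\Omega)$, and~$\cH$ its closure in~$L^2(\Omega)$. A plane vector~$V$ is identified with~$(V,0)$, and we set~$V^\perp=(-V^2,V^1)$ and~$\curl V=\partial_1V^2-\partial_2V^1$.

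\begin{defin}
A turbulent solution of~$(NSC_\e)$ is an element~$u_\e$ of $C(\R^+;\cV')\cap L^\infty(\R^+;\cH)\cap L^2_{\rm loc}(\R^+;\cV)$ such that, for all~$t\geq0$ and all~$\Psi$ in~$C^1(\R^+;\cV)$,
\begin{gather}
\Bigl[(u_\e|\Psi)\Bigr]_0^t+\int_0^t\Bigl(\e\beta(\nabla u_\e|\nabla\Psi)-\bigl(u_\e\big|\partial_t\Psi+\e^{-1}\ez\wedge\Psi+u_\e\cdot\nabla\Psi\bigr)\Bigr)dt'=0\,,\label{weak}\\
\|u_\e(t)\|^2+2\e\beta\int_0^t\|\nabla u_\e\|^2dt'\leq\|u_\e(0)\|^2.\label{energy}
\end{gather}
\end{defin}

Such solutions exist for every datum in~$\cH$ (see~\cite{CDGG}). Our results apply to all of them.

\subsection{The case of parallel isobaths, and related studies}

Our starting point is the following theorem of J.-Y. Chemin, F. Fanelli and I. Gallagher. In it,~$\rho$ is the distance to a smooth compact convex set, $\cO=\{\rho>\rho_0\}$ for some~$\rho_0>0$, and~$\vf=\phi(\rho)$. The profile~$\phi$ is smooth on~$[\rho_0,\infty[$, has bounded derivatives and vanishes only at~$\rho_0$, and~$\phi'\neq0$ almost everywhere.

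\begin{theo}[\cite{CFG}]\label{thCFG}
In this geometry, let~$u_0=g_0(\rho)\nabla^\perp\rho$ belong to all the spaces~$H^s(\cO)$, with~$g_0/\phi$ bounded. If~$\|u_0\|_{L^\infty}$ is small enough, the turbulent solutions with datum~$u_0$ converge in~$L^\infty_{\rm loc}(\R^+;L^2(\Omega))$ to~$e^{-t\lambda_\phi(\rho)}u_0$, where $\lambda_\phi=\sqrt{\beta/2}\,\bigl(1+(1+\phi'^2)^{\frac14}\bigr)/\phi$.
\end{theo}

The term~$u_0\cdot\nabla u_0$ is in general not a gradient. It is eliminated in~\cite{CFG} by a compactness argument, which yields no rate.

Between two flat plates the limit solves a damped Euler equation. This was proved under a smallness condition by E. Grenier and N. Masmoudi~\cite{GM} for well-prepared data, and by N. Masmoudi~\cite{M} for general data. The smallness bears on the Reynolds number of the layer, as in the work of B. Desjardins, E. Dormy and E. Grenier~\cite{DDG}. In the flat case it was replaced by a spectral assumption in~\cite{R,MR}, while the layer is unstable at large Reynolds number (see~\cite{DG}). Rough walls were treated by D. G\'erard-Varet~\cite{GV}, and the ball by F. Rousset~\cite{R2}. More recently, Y. Jia, Y. Du and L. Guo~\cite{JDG} considered two curved walls at constant vertical distance, a situation in which the topography does not prescribe the streamlines. A.-L. Dalibard and C. Gentil~\cite{DaGe} studied a linear stratified model with bathymetry. For the linearized equations, the damping of a current flowing along closed contours of constant height was computed formally by H. P. Greenspan~\cite[Chapter 2]{G}; the coefficient~\eqref{limit} below is of the kind found there. We know of no earlier result on the rate of convergence in Theorem~\ref{thCFG}.

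\subsection{Statement of the main results}

We make assumptions only on the region occupied by the current, which is a band of closed isobaths. Let~$I=\,]\rho_0,\rho_1[$ with~$-\infty<\rho_0<\rho_1\leq\infty$. Let~$X$ be a smooth proper embedding of~$\overline I\times\mathbb T$ in~$\R^2$ such that~$\cA\eqdef X(I\times\mathbb T)$ is contained in~$\cO$. We write~$(\rho,\theta)=X^{-1}$ and~$\Gamma_r=\{\rho=r\}$, and we assume throughout that
\begin{equation}\label{geom}
\begin{gathered}
\vf=\phi(\rho)\ \hbox{on }\cA\,,\quad\phi\in C^\infty(\overline I)\,,\quad\phi'\neq0\ \hbox{almost everywhere},\\
\phi',\ \phi'',\ \nabla\rho,\ \nabla^2\rho\ \hbox{ and }\ 1/|\nabla\rho|\ \hbox{ are bounded.}
\end{gathered}
\end{equation}
We do not require~$|\nabla\rho|=1$. A finite end point of~$I$ at which~$\phi$ vanishes is called a \emph{shore}. The data are of the form
\begin{equation}\label{data}
u_0=g_0(\rho)\nabla^\perp\rho\ \hbox{ on }\cA\andf u_0=0\ \hbox{ on }\cO\setminus\cA\,,
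\end{equation}
where~$g_0$ vanishes near each finite end point of~$I$ which is not a shore. Setting
\[
\sigma\eqdef\sqrt{1+|\nabla\vf|^2}\andf\mu\eqdef\sqrt{\beta/2}\,\bigl(1+\sqrt\sigma\bigr)\,,
\]
we define the limit flow by
\begin{equation}\label{limit}
\ub(t)\eqdef e^{-t\Lambda(\rho)}u_0\,,\with\Lambda\eqdef\frac{\overline\mu}\phi\andf\overline\mu(r)\eqdef\frac{\int_{\Gamma_r}\mu\,|\nabla\rho|\,d\ell}{\int_{\Gamma_r}|\nabla\rho|\,d\ell}\,\cdotp
\end{equation}
Note that~$\overline\mu\geq\sqrt{2\beta}$, and that~$\Lambda=\lambda_\phi$ when~$|\nabla\rho|=1$.

Let~$R_E$ be the energy stability threshold of the spiral $\mathcal E(x_3)=e^{-x_3}(\cos x_3,-\sin x_3,0)$, that is, the largest number such that
\begin{equation}\label{RE}
R_E\,\Bigl|\int_{\R^3_+}(w\cdot\nabla\mathcal E)\cdot w\,dx\Bigr|\leq\int_{\R^3_+}|\nabla w|^2dx
\end{equation}
for all divergence free~$w$ in~$H^1_0(\R^3_+)$. This threshold was studied numerically in~\cite{DD}. The integrand on the left is at most~$2^{-\frac12}x_3e^{-x_3}\int_0^\infty|\partial_3w|^2dx_3$ in modulus, so~$R_E\geq\sqrt2$. Our size condition is
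\begin{equation}\label{Re}
\sup_\cA\ \sqrt{2\sigma/\beta}\;|u_0|<R_E\,.
\end{equation}

\begin{theo}\label{thconv}
Let~$u_0\in L^2(\cA)$ be of the form~\eqref{data}, with~$g_0$ bounded and Lipschitz. Assume~\eqref{Re} and
\begin{equation}\label{shore}
\limsup_{\vf\to0}\,|u_0|\,|\nabla\vf|\leq2\sqrt\beta\,.
\end{equation}
Then~$u_0\in\cH$, and any family of turbulent solutions whose data tend to~$u_0$ in~$L^2(\Omega)$ satisfies
\[
\lim_{\e\to0}\ \sup_{t\geq0}\|u_\e(t)-\ub(t)\|=0\,.
\]
\end{theo}

Condition~\eqref{shore} holds whenever~$g_0/\phi$ is bounded, so this statement contains Theorem~\ref{thCFG}. We now come to the rate.

\begin{defin}\label{deftype}
The datum~\eqref{data} is of finite type if~$g_0\not\equiv0$ is smooth on~$\overline I$ with bounded support, if~$g_0/\phi$ is bounded, and if every zero of~$\phi'$ in the support of~$g_0$ has finite order. Those zeros~$r_*$ which are not shores are called critical. For each of them, let~$m_*\geq1$ be its order, and let~$j_*\in\mathbb N\cup\{\infty\}$ be the supremum of the integers~$j\geq0$ such that $u_0\cdot\nabla\curl u_0=O(|\rho-r_*|^j)$ near~$\Gamma_{r_*}$. We set
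\[
\gamma\eqdef\min_{r_*\ {\rm critical}}\ \frac{2j_*+3}{2m_*+4}\andf\alpha\eqdef\min\Bigl\{\frac12,\gamma\Bigr\}\,,
\]
with~$\gamma=\infty$ if there is no critical zero.
\end{defin}

The main result of this paper is the following two-sided estimate.

\begin{theo}\label{thrate}
Let~$u_0$ be of finite type and satisfy~\eqref{Re}. There are~$c,C>0$ such that, for small~$\e$, every turbulent solution with datum~$u_0$ satisfies
\[
c\,\e^\alpha\leq\sup_{1\leq t\leq2}\|u_\e(t)-\ub(t)\|\leq\sup_{t\geq0}\|u_\e(t)-\ub(t)\|\leq C\e^\alpha.
\]
For any other datum in~$\cH$, the upper bound holds with~$C\|u_\e(0)-u_0\|$ added to the right-hand side.
\end{theo}

Let us illustrate this in the geometry of~\cite{CFG}. There one has $u_0\cdot\nabla\curl u_0=g_0^2\,\nabla^\perp\rho\cdot\nabla\Delta\rho$, and~$\Delta\rho$ is the curvature of the isobaths. If the island is a disc, the order is therefore always~$\e^{\frac12}$. If it is not, the order is still~$\e^{\frac12}$ when~$\phi'$ has only simple zeros. But a single horizontal inflection of~$\phi$ at which~$g_0\neq0$ changes it to~$\e^{\frac38}$, and a zero of~$\phi'$ of order~$m$ changes it to~$\e^{\frac3{2m+4}}$.

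The reason is that a velocity~$u^\rho$ across the isobaths stretches the fluid columns and creates vorticity at the rate~$\e^{-1}\phi'u^\rho/\phi$. On a slope, a very small~$u^\rho$ thus balances~$\ub\cdot\nabla\curl\ub$. This balance fails within a distance~$h=\e^{\frac1{m+2}}$ of a critical isobath, where a jet of width~$h$ and speed~$h^{j+1}$ appears.

The next result says when the jets are negligible. From now on the index~$+$ refers to the surface and the index~$-$ to the bottom:
\[
s_+=-z\,,\quad\sigma_+=1\,,\quad N_+=\ez\,;\qquad s_-=z+\vf\,,\quad\sigma_-=\sigma\,,\quad N_-=\sigma^{-1}(\nabla\vf,1)\,.
\]
The sum of the two Ekman spirals is
\[
B_\e\eqdef-\sum_\pm e^{-d_\pm}\bigl(\cos d_\pm\ \ub-\sin d_\pm\ N_\pm\wedge\ub\bigr)\,,\with d_\pm\eqdef\frac{s_\pm}{\e\sqrt{2\beta}\,\sigma_\pm^{3/2}}\,\cdotp
\]

\begin{theo}\label{thspiral}
Let~$u_0$ be as in Theorem~\ref{thrate}, and let~$u_\e(0)=u_0$. If~$\gamma>1/2$ and~$t_\e/\e\to\infty$, then
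\[
\sup_{t\geq t_\e}\|(u_\e-\ub-B_\e)(t)\|=o(\sqrt\e)\,,
\]
and for every~$t>0$
\begin{equation}\label{constant}
\lim_{\e\to0}\frac1\e\|u_\e(t)-\ub(t)\|^2=\sqrt{\beta/2}\int_\cA\bigl(1+\sigma^{\frac32}\bigr)|\ub(t)|^2dx_\h\,.
\end{equation}
If~$\gamma\leq1/2$, then $\sup_{1\leq t\leq2}\|(u_\e-\ub-B_\e)(t)\|\geq c\,\e^\gamma$ for small~$\e$.
\end{theo}

Finally, no rate is valid under the sole hypotheses of Theorem~\ref{thCFG}.

\begin{theo}\label{thslow}
Let~$\varpi(\e)>0$ tend to~$0$ with~$\e$, and consider a smooth convex island which is not a disc. There exist~$\phi$ and~$g_0\in C_c^\infty(]\rho_0,\infty[)$ satisfying the assumptions of Theorem~\ref{thCFG} such that, for small~$\e$, every turbulent solution with datum~$u_0$ satisfies $\sup_{1\leq t\leq2}\|u_\e(t)-\ub(t)\|\geq\varpi(\e)$.
\end{theo}

We stress that the data are well prepared throughout, that the current may not flow along a separatrix of~$\vf$, and that we do not claim that~\eqref{Re} or~\eqref{shore} is necessary.

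As in~\cite{GM,CFG}, we compare~$u_\e$ with an approximate solution by a weak-strong argument, and our layers have the same leading profile as those of~\cite{CFG}. We replace compactness by a corrector in the range of the Coriolis operator, a classical device in singular limits (see for instance~\cite{S}). The new points are the treatment of its singularities at the critical isobaths, and a duality argument which shows that the resulting loss does occur.

\subsection*{Structure of the paper}
Section~\ref{s2} derives Theorem~\ref{thconv} and the upper bound of Theorem~\ref{thrate} from three auxiliary statements, which are proved in Sections~\ref{s3} and~\ref{s4} and in the Appendix. All the lower bounds are obtained in Section~\ref{s5}. Section~\ref{s6} completes the proof of Theorem~\ref{thspiral}.

\section{Proof of Theorem~\ref{thconv} and of the upper bound}\label{s2}

Let~$I_0\subset\overline I$ be a compact interval whose end points belong to~$I$ or are shores. We set
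\[
K\eqdef\rho^{-1}(I_0)\,,\quad K_\e\eqdef K\cap\{\vf\geq\e^{\frac13}\}\andf[V]_l\eqdef\sum_{i=0}^l\vf^{i-l}|\nabla^iV|\,.
\]
The positive constants~$c$ and~$C$ may change from line to line. They do not depend on~$\e$, which is always small enough.

\begin{defin}
A family~$V=V_\e(t,x_\h)$ of smooth plane vector fields is admissible if it is supported in~$\R^+\times K_\e$ for some fixed~$I_0$, if~$\dive(\vf V)=0$, and if
\[
[V]_1+|\partial_tV|+\e^{\frac13}\bigl([V]_2+[\partial_tV]_1\bigr)\leq Ce^{-ct}.
\]
We then set $\wh V\eqdef(V,-z\dive V)=\bigl(V,\frac z\vf V\cdot\nabla\vf\bigr)$, so that~$|\nabla^l\wh V|\leq C[V]_l$.
\end{defin}

We write~$f=\OO(b)$ if~$|f|\leq Ce^{-ct}b$ and~$f$ vanishes for~$x_\h\notin K$. We also set
\[
\ee\eqdef e^{-cs_+/\e}+e^{-cs_-/\e}\andf\|w\|_\e\eqdef\|w\|+\sqrt\e\,\|\nabla w\|\,.
\]
Any~$w$ in~$H^1_0(\Omega)$ satisfies $|w|^2\leq s_\pm\int_{-\vf}^0|\partial_zw|^2dz$. Hence
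\begin{equation}\label{hardy}
\int_{\Omega\cap\{x_\h\in K\}}\ee\,|w|\,dx\leq C\e^{\frac32}\|\nabla w\|\andf\int_\Omega\ee\,|w|^2dx\leq C\e^2\|\nabla w\|^2.
\end{equation}
For two vector fields, the notation~$f\simeq f'$ means that
\[
\forall w\in\cV\,,\qquad|(f-f'|w)|\leq C\e^{\frac23}e^{-ct}\|w\|_\e\,.
\]
Thus gradients of functions in~$H^1(\Omega)$ are~$\simeq0$, and by~\eqref{hardy} so is any field which is~$\OO(\e^{\frac23}+\ee)$.

Let~$T_+V\eqdef(V,0)$ and~$T_-V\eqdef(V,-V\cdot\nabla\vf)$ be the vectors tangent to the two walls whose horizontal part is~$V$. Define $2\times2$ matrices~$\JJ_\pm(x_\h)$ by~$T_\pm\JJ_\pm V=N_\pm\wedge T_\pm V$. Since~$\JJ_\pm^2=-\Id$, the profiles
\begin{equation}\label{profile}
\bb_\pm(x_\h,\zeta)\eqdef-\exp\Bigl(-\zeta\,\frac{\Id+\JJ_\pm}{\sqrt{2\beta}\,\sigma_\pm^{3/2}}\Bigr)\quad\hbox{satisfy}\quad\beta\sigma_\pm^2\partial_\zeta^2\bb_\pm=\sigma_\pm^{-1}\JJ_\pm\bb_\pm\,.
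\end{equation}
In formulas on~$\Omega$, profiles are evaluated at~$\zeta=s_\pm/\e$; for instance $B_\e=\sum_\pm T_\pm\bb_\pm\ub$. We fix two smooth functions with values in~$[0,1]$: a function~$\chi$ equal to~$1$ on~$[0,\frac14]$ and to~$0$ on~$[\frac13,\infty[$, and a function~$\vartheta$ equal to~$0$ on~$[0,1]$ and to~$1$ on~$[2,\infty[$. We put~$\chi_\pm\eqdef\chi(s_\pm/\vf)$.

The first ingredient attaches Ekman layers to any admissible field, whether or not it follows the isobaths.

\begin{prop}\label{plift}
There is a linear map, acting at fixed time, which associates with each admissible~$V$ a field~$U=U[V]\in C^1(\R^+;\cV)$, smooth up to the boundary, such that~$\int_{-\vf}^0U_\h\,dz=\vf V$ and
\begin{gather}
U=\wh V+\sum_\pm\chi_\pm T_\pm\bb_\pm V+\OO(\e)\,,\label{U0}\\
\nabla U=\nabla\wh V+\frac1\e\sum_\pm\chi_\pm\nabla s_\pm\otimes T_\pm\partial_\zeta\bb_\pm V+\OO(\e^{\frac23}+\ee)\,,\label{U1}\\
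\partial_tU\simeq\partial_t\wh V\andf-\e\beta\Delta U+\e^{-1}\ez\wedge U\simeq\e^{-1}V^\perp+FV\,,\label{Ulin}\\
U[V]\cdot\nabla U[V']\simeq\wh V\cdot\nabla\wh{V'}\quad\hbox{for all admissible }V'.\label{Unl}
\end{gather}
Here~$\vf F$ is a smooth matrix on~$\overline\cA$, independent of~$\e$, and
\begin{equation}\label{F}
V\cdot\nabla\vf=0\ \Longrightarrow\ \vf FV=\mu V+\sqrt{\beta/2}\,\bigl(1+\sigma^{\frac32}\bigr)V^\perp.
\end{equation}
\end{prop}

The second ingredient is the stability of these layers.

\begin{lemma}\label{lRe}
Let~$V$ be admissible, with $R_V\eqdef\limsup_{\e\to0}\sup_{t,x_\h}\sqrt{2\sigma/\beta}\,|T_-V|<R_E$. There is~$\varkappa\in\,]0,\frac12[$ such that, for small~$\e$ and all~$w$ in~$\cV$,
\[
\bigl|\bigl(w\cdot\nabla(U[V]-\wh V)\big|w\bigr)\bigr|\leq(1-2\varkappa)\e\beta\|\nabla w\|^2+C\e^{\frac23}e^{-ct}\|w\|^2.
\]
\end{lemma}

By Proposition~\ref{plift}, the residual of~$U=U[V]$ satisfies
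\begin{equation}\label{resid}
\begin{aligned}
\cR(U)&\eqdef\partial_tU+U\cdot\nabla U-\e\beta\Delta U+\e^{-1}\ez\wedge U\simeq\cN(V)\,,\with\\
\cN(V)&\eqdef\partial_t\wh V+\wh V\cdot\nabla\wh V+\e^{-1}V^\perp+FV\,.
\end{aligned}
\end{equation}
Let~$f_V(t)$ be the norm of the orthogonal projection of~$\cN(V)(t)$ on~$\cH$. The third ingredient makes~$f_V$ small.

\begin{prop}\label{pcorr}
Let $v\eqdef\vartheta(\vf/\e^{\frac13})\,\ub$.

{\rm(i)} Let~$g_0\in C_c^\infty(I)$, so that~$v=\ub$ is admissible. For each~$\varsigma>0$ there is an admissible~$Z$ such that~$[Z]_1=\OO(\e)$ and $\limsup_{\e\to0}\|f_{v+Z}\|_{L^1(\R^+)}\leq\varsigma$.

{\rm(ii)} Let~$u_0$ be of finite type. Then~$v$ is admissible and $\sup_t\|v-\ub\|=o(\sqrt\e)$. Moreover, there is an admissible~$Z$, tending uniformly to~$0$, such that
\[
\|Z(t)\|_{L^2(\cA)}+f_{v+Z}(t)\leq e^{-ct}\bigl(C\e^\gamma+o(\sqrt\e)\bigr)\,,
\]
where the~$o$ is uniform in~$t$, and~$\e^\infty=0$.
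\end{prop}

We admit these three statements for the moment, and begin with a stability estimate. Let~$U\in C^1(\R^+;\cV)$ be smooth up to the boundary with bounded support, and let~$\delta\eqdef u_\e-U$. We expand~$\|\delta\|^2$, and use~\eqref{energy}, then~\eqref{weak} with~$\Psi=U$, and the identity~$(u_\e\cdot\nabla U|U)=0$. This gives
\begin{equation}\label{rel}
\frac12\|\delta(t)\|^2+\e\beta\int_0^t\|\nabla\delta\|^2dt'\leq\frac12\|\delta(0)\|^2-\int_0^t\bigl(\delta\cdot\nabla U+\cR(U)\big|\delta\bigr)dt'.
\end{equation}
Take~$U=U[V]$ with~$R_V<R_E$, and let~$a_V(t)$ be the supremum of~$|(\xi\cdot\nabla\wh V)\cdot\xi|$ over~$\Omega$ and over the unit vectors~$\xi$. Lemma~\ref{lRe}, Relation~\eqref{resid} and Young's inequality yield
\begin{equation}\label{gron0}
\|\delta(t)\|^2+2\varkappa\e\beta\int_0^t\|\nabla\delta\|^2dt'\leq\|\delta(0)\|^2+C\e^{\frac43}+2\int_0^t\bigl(a\|\delta\|^2+f\|\delta\|\bigr)dt',
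\end{equation}
with~$a=a_V+C\e^{\frac23}e^{-ct}$ and~$f=f_V+C\e^{\frac23}e^{-ct}$. Call~$E(t)^2$ the right-hand side. Then~$E'\leq aE+f$, and therefore
\begin{equation}\label{gron}
E(t)\leq\bigl(\|\delta(0)\|+C\e^{\frac23}\bigr)e^{\int_0^ta}+\int_0^tf(t')\,e^{\int_{t'}^ta}\,dt'.
\end{equation}
Note also that~$\|U[V]-\wh V\|\leq C\sqrt\e$, by~\eqref{U0}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thrate}]
Take~$V=v+Z$ as in Proposition~\ref{pcorr}~(ii). Since~$|T_-v|=|v|\leq|u_0|$, we have~$R_V<R_E$. Moreover~$a_V\leq Ce^{-ct}$ and~$\|U[V]-\ub\|\leq C\e^\alpha$. Thus~\eqref{gron} gives, for~$\delta=u_\e-U[v+Z]$,
\begin{equation}\label{upper}
\sup_{t\geq0}\|\delta(t)\|+\sqrt\e\,\|\nabla\delta\|_{L^2(\R^+\times\Omega)}\leq C\bigl(\|u_\e(0)-u_0\|+\e^\alpha\bigr)\,,
\end{equation}
and the upper bound follows.
\end{proof}

For later use, observe that~$(1-\chi_\pm)\bb_\pm V=\OO(\e)$ for admissible~$V$, and that~$v-\ub$ tends uniformly to~$0$ when~$u_0$ is of finite type. In that case~\eqref{U0} gives, uniformly in time,
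\begin{equation}\label{UB}
\|U[v]-\ub-B_\e\|=o(\sqrt\e)\andf\|U[Z]\|\leq C\e^\gamma+o(\sqrt\e)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thconv}]
For small~$\eta$, let~$g_0^\eta\in C_c^\infty(I)$ be the product of~$\vartheta(\phi/\eta)$, of a cut-off at infinity with slope at most~$1$, and of a mollification of~$g_0$. Call~$u_0^\eta$ and~$v^\eta=g(t,\rho)\nabla^\perp\rho$ the corresponding datum and limit flow, so that~$g=g_0^\eta e^{-t\Lambda}$. We have $\int_{\{\vf\leq2\eta\}}\vf|u_0|^2dx_\h\leq C\eta$. Taking the cut-off far enough and the mollification fine enough, we may thus assume that
\[
\|u_0^\eta-u_0\|\leq C\sqrt\eta\,,\quad|u_0^\eta|\leq|u_0|+\eta\andf|(g_0^\eta)'|\leq C+C\eta^{-1}\mathbf 1_{\{\phi\leq2\eta\}}\,.
\]
Here and until the end of this proof, $c$ and~$C$ are independent of~$\eta$. As~$U[v^\eta](0)$ belongs to~$\cV$ and tends to~$u_0^\eta$, we see that~$u_0\in\cH$.

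Apply~\eqref{gron} with~$V=v^\eta+Z$, where~$Z$ is given by Proposition~\ref{pcorr}~(i). Let~$\e$, and then~$\varsigma$, tend to~$0$. Since~$\|v^\eta-\ub\|\leq\|u_0^\eta-u_0\|$, we find
\begin{equation}\label{eta}
\limsup_{\e\to0}\ \sup_{t\geq0}\|u_\e-\ub\|\leq C\sqrt\eta\,\exp\int_0^\infty a_{v^\eta}\,dt\,.
\end{equation}
It remains to estimate $a_{v^\eta}\leq\sup\bigl(\frac12|\partial_rg|\,|\nabla\rho|^2+C|g|\bigr)$. For any smooth function~$b$,
\[
\frac d{dr}\int_{\Gamma_r}b\,|\nabla\rho|\,d\ell=\int_{\Gamma_r}\frac{\dive(b\nabla\rho)}{|\nabla\rho|}\,d\ell\,,
\]
so~$\overline\mu'$ is bounded, by~\eqref{geom}. As~$\Lambda'=\overline\mu'/\phi-\overline\mu\phi'/\phi^2$, we obtain
\[
a_{v^\eta}(t)\leq Ce^{-ct}+\frac C\eta e^{-ct/\eta}+\sup_{\{\vf\geq\eta\}}\frac{|u_0^\eta|\,|\nabla\vf|}{2\overline\mu\,t}\,(t\Lambda)^2e^{-t\Lambda}.
\]
The last term is at most~$C/\eta$ for~$t\leq\eta$, and at most~$Ce^{-ct}$ for~$t\geq1$. By~\eqref{shore}, there is~$\vf_0>0$ such that $|u_0^\eta||\nabla\vf|\leq\frac94\sqrt\beta$ on~$\{\vf\leq\vf_0\}$ for small~$\eta$. We also have~$\overline\mu\geq\sqrt{2\beta}$ and~$x^2e^{-x}\leq4e^{-2}$. For~$\eta\leq t\leq1$, the last term is therefore at most
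\[
C+\frac9{2\sqrt2\,e^2\,t}\leq C+\frac4{9t}\,\cdotp
\]
Hence the right-hand side of~\eqref{eta} is bounded by~$C\eta^{\frac12-\frac49}$, which tends to~$0$ with~$\eta$.
\end{proof}

\section{The construction of the approximate solutions}\label{s3}

In this section we prove Proposition~\ref{plift}.

\subsection{The divergence free and Dirichlet conditions}\label{ss31}
In this subsection we use only two properties of the profiles~$\bb_\pm$:
\begin{equation}\label{P}
\begin{gathered}
\hbox{they are smooth on~$K\times\R^+$ and equal to~$-\Id$ at~$\zeta=0$;}\\
\hbox{they decay exponentially in~$\zeta$, with all their derivatives.}
\end{gathered}
\end{equation}
For a horizontal field~$\Phi(x_\h,z)$, the field $\cD\Phi\eqdef(-\partial_z\Phi,\dive_\h\Phi)$ is divergence free. Set
\[
\PP_\pm\eqdef-\int_\zeta^\infty\bb_\pm\,d\zeta'\,,\quad\QQ_\pm\eqdef{\PP_\pm}_{|\zeta=0}\,,\quad\QQ\eqdef\QQ_++\QQ_-\andf\wt V\eqdef\Bigl(\Id-\frac\e\vf\QQ\Bigr)^{-1}V.
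\]
The inverse exists because~$\e/\vf\leq\e^{\frac23}$ on~$K_\e$. We define
\begin{equation}\label{defU}
U\eqdef\cD\Phi\,,\with\Phi\eqdef-z\wt V-\e\QQ_+\wt V+\e\chi_+\PP_+\wt V-\e\chi_-\PP_-\wt V.
\end{equation}
By~\eqref{P}, $\partial_z\Phi$ vanishes on both walls. At the surface~$\Phi=0$, so~$U=0$ there. At the bottom~$\Phi=(\vf-\e\QQ)\wt V=\vf V$, so that
\[
\dive_\h\Phi=\dive(\vf V)+\nabla\vf\cdot\partial_z\Phi=0
\]
there. Thus~$U\in C^1(\R^+;\cV)$ and~$\int_{-\vf}^0U_\h\,dz=\vf V$.

If a horizontal field~$\Theta$ is written in the variables~$(x_\h,s_\pm)$, then $\cD\Theta=\pm T_\pm\partial_{s_\pm}\Theta+(\dive'\Theta)\ez$, where~$\dive'$ is the horizontal divergence at fixed~$s_\pm$. Since~$\wh V=\cD(-zV)$, we get
\[
U=\wh V+B^++B^-+W\,,\with B^\pm\eqdef\chi_\pm T_\pm\bb_\pm V\andf W=W^0+W^++W^-,
\]
where
\begin{align*}
W^0&=\bigl(\wt V-V,\,-z\dive(\wt V-V)-\e\dive(\QQ_+\wt V)\bigr)\,,\\
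W^\pm&=\chi_\pm T_\pm\bb_\pm(\wt V-V)+\frac\e\vf\chi'\Bigl(\frac{s_\pm}\vf\Bigr)T_\pm\PP_\pm\wt V\pm\e\dive'(\chi_\pm\PP_\pm\wt V)\,\ez\,.
\end{align*}
Now~$\wt V-V=\e\vf^{-1}\QQ\wt V$, $[\wt V]_l\leq C[V]_l$ and~$|z|\leq\vf$. Moreover, a derivative of~$\chi_\pm$ costs a factor~$1/\vf$, and a derivative of~$s_\pm/\e$ costs a factor~$1/\e$. Therefore
\begin{equation}\label{W}
\begin{aligned}
&|W^0|\leq C\e[V]_1\,,&&|\nabla W^0|+|\partial_tW^0|\leq C\e\bigl([V]_2+[\partial_tV]_1\bigr)\,,\\
&|W^\pm|\leq C\e[V]_1\ee\,,&&|\nabla W^\pm|+|\partial_tW^\pm|\leq C\bigl([V]_1+\e[V]_2+\e[\partial_tV]_1\bigr)\ee\,.
\end{aligned}
\end{equation}
So~$W=\OO(\e)$, while~$\nabla W$ and~$\partial_tW$ are~$\OO(\e^{\frac23}+\ee)$. In~$\nabla B^\pm$, the terms in which the derivative does not fall on~$s_\pm/\e$ are~$\OO(\ee)$. This proves~\eqref{U0} and~\eqref{U1}.

\subsection{The non-linear term}
We have~$T_\pm V\cdot\nabla s_\pm=0$ for any plane vector~$V$. Moreover $\wh V=T_\pm V+\OO(s_\pm)$ and~$(1-\chi_\pm)V=\OO(s_\pm)$. Thus, on the support of~$\chi_\pm$,
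\begin{equation}\label{wall}
U=T_\pm(\Id+\bb_\pm)V+\OO(s_\pm+\e)\andf U\cdot\nabla s_\pm=\OO(s_\pm+\e)\,.
\end{equation}
Consequently, the term of order~$1/\e$ in the expression~\eqref{U1} of~$\nabla U[V']$ contributes only~$\OO(\ee)$ to~$U[V]\cdot\nabla U[V']$. Since $U[V]=\wh V+\OO(\e+\ee)$ and~$\nabla\wh{V'}$ is bounded, \eqref{Unl} follows. Again, only~\eqref{P} has been used.

\subsection{The linear terms}
We first observe that a layer force which is normal to the wall is absorbed by the pressure. Let~$b(t,x_\h,\zeta)$ be a smooth function vanishing for~$x_\h\notin K_\e$. Then
\begin{equation}\label{normal}
\vf^{-1}|b|+|\nabla_\h b|\leq Ce^{-ct}e^{-c\zeta}\ \Longrightarrow\ \e^{-1}\chi_\pm b\,\nabla s_\pm\simeq0\,.
\end{equation}
Indeed, this field differs by~$\OO(\ee)$ from the gradient of~$-\chi_\pm\int_{s_\pm/\e}^\infty b\,d\zeta$.

The relation~$\partial_tU\simeq\partial_t\wh V$ follows from~\eqref{W} and from~$\partial_tB^\pm=\OO(\ee)$. Next, $\e\Delta\wh V=\OO(\e^{\frac23})$. Since~$\|\nabla W\|\leq C\sqrt\e\,e^{-ct}$, an integration by parts gives~$\e\Delta W\simeq0$. We also have~$\e^{-1}\ez\wedge W^\pm=\OO(\ee)$ and
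\[
\e^{-1}\ez\wedge(\wh V+W^0)=\e^{-1}\wt V^\perp=\e^{-1}V^\perp+FV+\OO(\e^{\frac23})\,,\with FV\eqdef\vf^{-1}(\QQ V)^\perp.
\]
As for the layers, the vector~$\ez-\sigma_\pm^{-1}N_\pm$ is tangent to the wall. So there is a linear form~$\pi_\pm$, smooth in~$x_\h$, such that $\ez\wedge T_\pm V=\sigma_\pm^{-1}T_\pm\JJ_\pm V+\pi_\pm(V)\nabla s_\pm$ for every plane vector~$V$. As~$|\nabla s_\pm|=\sigma_\pm$, we get
\begin{equation}\label{layer}
\begin{aligned}
-\e\beta\Delta B^\pm+\e^{-1}\ez\wedge B^\pm&=\e^{-1}\chi_\pm T_\pm\bigl(\sigma_\pm^{-1}\JJ_\pm\bb_\pm-\beta\sigma_\pm^2\partial_\zeta^2\bb_\pm\bigr)V\\
&\qquad+\e^{-1}\chi_\pm\pi_\pm(\bb_\pm V)\nabla s_\pm+\OO(\ee)\,.
\end{aligned}
\end{equation}
The first term vanishes by~\eqref{profile}, and the second is~$\simeq0$ by~\eqref{normal}. This proves~\eqref{Ulin}.

Finally, $\QQ_\pm=\sqrt{\beta/2}\,\sigma_\pm^{3/2}(\Id-\JJ_\pm)$, and~$\JJ_\pm V=V^\perp/\sigma_\pm$ when~$V\cdot\nabla\vf=0$. This gives~\eqref{F}, and Proposition~\ref{plift} is proved.\qed

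\begin{remark}\label{radj}
Replacing~$\JJ_\pm$ by~$-\JJ_\pm$ in~\eqref{profile} defines profiles~$\bb_\pm^*$ and, through~\eqref{defU}, a field~$U^*[V]$ adapted to the opposite rotation. By the same proof, it has flux~$\vf V$ and satisfies~\eqref{U0}, \eqref{U1} and~\eqref{wall} with~$\bb_\pm^*$ in place of~$\bb_\pm$. It may replace either factor in~\eqref{Unl}, and
\[
-\e\beta\Delta U^*-\e^{-1}\ez\wedge U^*\simeq-\e^{-1}V^\perp+F^*V\,,\with|F^*V|\leq C|V|/\vf\,.
\]
\end{remark}

\section{The interior corrector}\label{s4}

In this section we prove Proposition~\ref{pcorr}. The symbol~$\equiv$ denotes equality up to the gradient of a function in~$C_c^\infty(\R^2)$; such gradients are orthogonal to~$\cH$. If~$b\in C_c^\infty(I)$, the field~$b(\rho)\nabla\rho$ is curl free and compactly supported in the plane, so~$b(\rho)\nabla\rho\equiv0$. In particular~$v^\perp\equiv0$, and
\begin{equation}\label{G}
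\cN(v)\equiv G\eqdef\partial_tv+Fv+v\cdot\nabla v\,.
\end{equation}

\subsection{The equation of the corrector}
The circulation of $v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)v^\perp$ along~$\Gamma_r$ vanishes. By~\eqref{F}, that of~$\partial_tv+Fv$ is a multiple of $\int_{\Gamma_r}(\mu-\overline\mu)|\nabla\rho|\,d\ell$, which vanishes by~\eqref{limit}. Hence, if we write~$G=G_\rho\nabla\rho+G_\theta\nabla\theta$, the function~$G_\theta$ has a periodic primitive~$q$ in~$\theta$, which we choose with mean zero. Let~$k$ be the function~$G_\rho-\partial_\rho q$ minus its mean in~$\theta$. Then~$k$ vanishes when~$\rho$ is outside the support of~$\vartheta(\phi/\e^{\frac13})g_0$, and
\begin{equation}\label{k}
G\equiv k\nabla\rho\,,\qquad\int_{\mathbb T}k\,d\theta=0\,,\qquad\nabla^\perp\rho\cdot\nabla k=-\curl G\,.
\end{equation}
For~$\psi\in C_c^\infty(\cA)$ we have
\begin{equation}\label{perp}
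(\vf^{-1}\nabla^\perp\psi)^\perp=-\vf^{-1}\nabla\psi\equiv-\frac{\phi'}{\phi^2}\,\psi\,\nabla\rho\,.
\end{equation}
We look for the corrector in the form~$Z=\e\vf^{-1}\nabla^\perp\psi$. If~$v$ and~$Z$ are admissible, then
\begin{equation}\label{NZ}
\cN(v+Z)\equiv\Bigl(k-\frac{\phi'}{\phi^2}\psi\Bigr)\nabla\rho+\mathcal Z\,,\with|\mathcal Z|\leq C\Bigl(|\partial_tZ|+|\partial_\theta Z|+\frac{|Z|}\vf\Bigr)\,.
\end{equation}
Indeed $\mathcal Z=\partial_t\wh Z+FZ+v\cdot\nabla\wh Z+\wh Z\cdot\nabla(v+\wh Z)$, and~$v\cdot\nabla$ is a bounded multiple of~$\partial_\theta$. It is essential that the bound contains no derivative of~$Z$ across the isobaths.

In case~(i), $k$ does not depend on~$\e$, has compact support in~$\cA$, and decays exponentially in time with all its derivatives. For~$\iota>0$, take $\psi=\phi^2\phi'k/(\phi'^2+\iota)$. Then~$Z$ and its derivatives are~$\OO(\e)$, and the first term in~\eqref{NZ} is~$\iota k\nabla\rho/(\phi'^2+\iota)$. As~$\phi'\neq0$ almost everywhere, this term tends to~$0$ in~$L^1(\R^+;L^2)$ with~$\iota$, by dominated convergence. This proves~(i).

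\subsection{The forcing near a critical isobath}
Let~$r_*\in I$ and~$y=\rho-r_*$, and suppose that~$\phi'$ vanishes at~$r_*$ to order at least~$m\geq1$. Near~$\Gamma_{r_*}$ we have~$v=\ub$. Let~$\{y^l\}$ stand for the product of~$y^l$ by a smooth quantity, independent of~$\e$, which decays exponentially in time with all its derivatives. The functions~$\sigma-1$, $\mu-\sqrt{2\beta}$ and~$\overline\mu-\sqrt{2\beta}$ vanish to order at least~$2m$. So~\eqref{F} gives
\[
\partial_tv+Fv=\sqrt{2\beta}\,\phi^{-1}v^\perp+\{y^{2m}\}\,,
\]
and the first term on the right is curl free. On the other hand,
\[
\curl(v\cdot\nabla v)=v\cdot\nabla\curl v\andf\curl v=e^{-t\Lambda}\bigl(\curl u_0-t\Lambda'g_0|\nabla\rho|^2\bigr)\,.
\]
Since~$2m-1\geq m$, the function~$\Lambda'$ vanishes to order at least~$m$, and we conclude that
\begin{equation}\label{curlG}
\curl G=e^{-2t\Lambda}\,u_0\cdot\nabla\curl u_0+\{y^m\}\,.
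\end{equation}

\subsection{Data of finite type}
For each critical~$r_*$, set
\[
n_*\eqdef\min\{j_*,m_*\}\andf h_*\eqdef\e^{\frac1{m_*+2}}\geq\e^{\frac13}.
\]
Choose~$\xi_*\in C_c^\infty(]-1,1[)$, equal to~$1$ on~$[-\frac12,\frac12]$, such that $\int s^{n_*}\xi_*(s)\,ds=0$. We take
\[
\psi\eqdef\Bigl(1-\sum_{r_*}\xi_*\Bigl(\frac{\rho-r_*}{h_*}\Bigr)\Bigr)\frac{\phi^2k}{\phi'}\,,
\]
extended by~$0$ outside the support of~$k$. Away from fixed neighbourhoods of the critical isobaths and of the shores, the derivatives of~$v$ are~$\OO(1)$, those of~$Z$ are~$\OO(\e)$, and the first term in~\eqref{NZ} vanishes. We examine the two remaining regions, omitting the factor~$e^{-ct}$ which is present in all the bounds.

\medskip\noindent\emph{Near a critical isobath.}
We drop the index~$*$. By~\eqref{curlG} and~\eqref{k}, we have~$k=y^n\wt k$ with~$\wt k=\{1\}$. Let~$\Xi$ be the compactly supported primitive of~$s^n\xi(s)$. The first term in~\eqref{NZ} is
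\[
\xi(y/h)\,y^n\,\wt k\,\nabla\rho=h^{n+1}\wt k\,\nabla\bigl(\Xi(y/h)\bigr)\equiv-h^{n+1}\Xi(y/h)\nabla\wt k\,,
\]
and the last field has norm at most~$Ch^{n+\frac32}$. Next, $Z$ vanishes for~$|y|\leq h/2$, and
\[
|\partial_t^i\partial_\theta^{i'}\partial_\rho^lZ|\leq C\e|y|^{n-m-1-l}\leq Ch^{n+1-l}.
\]
So~$Z$ satisfies the admissibility bounds and tends uniformly to~$0$. By integration in~$y$, the~$L^2$ norms of~$Z$ and~$\mathcal Z$ in this region are at most
\[
C\e h^{n-m-\frac12}=Ch^{n+\frac32}=C\e^{\frac{2n+3}{2m+4}}.
\]
This is at most~$C\e^\gamma$ if~$n=j$, and it is~$o(\sqrt\e)$ if~$n=m$.

\medskip\noindent\emph{Near a shore in the support of~$g_0$.}
Let~$y$ be the distance from~$\rho$ to the shore, and let~$\eta=\e^{\frac13}$. For some integer~$p\geq1$, the function~$\phi/y^p$ is smooth and positive, and~$g_0/\phi$ is smooth. On the support of~$v$ we have~$Cy\geq\phi\geq\eta$. Let us say that~$b$ has weight~$\mathsf w$ if
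\[
|\partial_t^i\partial_\theta^{i'}\partial_\rho^lb|\leq C_{i,i',l}\ \mathsf w\,\phi^{-i}y^{-l}\quad\hbox{for all }i,i',l\,,
\]
uniformly in~$\e$. As~$\Lambda=\overline\mu/\phi$, the function~$\vartheta(\phi/\eta)e^{-t\Lambda}$ has weight~$1$. So~$v$ has weight~$\phi$, which implies the admissibility bounds. Then~$G$ and~$q$ have weight~$1$, and~$k$ has weight~$1/y$. Since~$\phi^2/\phi'$ has weight~$\phi y$, the function~$\psi$ has weight~$\phi$, and~$Z$ has weight~$\e/y$. As~$\e/y\leq C\e^{\frac13}\phi$, the field~$Z$ is admissible and tends uniformly to~$0$. In this region,
\begin{gather*}
\|Z\|^2_{L^2(\cA)}+\|\mathcal Z\|^2\leq C\e^2\int_{\{\phi\geq\eta\}}\frac{dy}{y^2\phi}\leq C\frac{\e^2}{\eta^2}=C\e^{\frac43}\,,\\
\|v-\ub\|^2\leq C\int_{\{\phi\leq2\eta\}}\phi^3dy=o(\eta^3)=o(\e)\,.
\end{gather*}
This ends the proof of Proposition~\ref{pcorr}.\qed

\section{The lower bounds}\label{s5}

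In this section~$u_\e(0)=u_0$.

\subsection{The contribution of the Dirichlet condition}\label{ss51}
For almost every~$(t,x_\h)$, the function~$u_\e-\ub$ equals~$-\ub$ at~$z=0$. Hence
\[
\vf|\ub|^2\leq\int_{-\vf}^0|u_\e-\ub|^2dz+2H\int_{-\vf}^0|u_\e-\ub|\,|\partial_zu_\e|\,dz\,.
\]
Let~$S_0=\sup_{[1,2]}\|u_\e-\ub\|$. Integrating over~$[1,2]\times\cO$ and using~\eqref{energy}, we obtain $c\leq S_0^2+C\e^{-\frac12}S_0$. Thus~$S_0\geq c\sqrt\e$ as soon as~$u_0\neq0$.

\subsection{The contribution of a critical isobath}
We now test the equation against a jet of width~$h$. The jet carries the Ekman layers of the opposite rotation, so that the large viscous and Coriolis terms cancel at the walls.

\begin{lemma}\label{llow}
Let~$v$ be as in either case of Proposition~\ref{pcorr}, and set
\[
\delta\eqdef u_\e-U[v]\,,\qquad S\eqdef\sup_{1\leq t\leq2}\|\delta(t)\|\,,\qquad D\eqdef\e\int_1^2\|\nabla\delta\|^2dt\,.
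\]
Assume that~$\phi'$ vanishes at~$r_*\in I$ to order at least~$m$, and that $u_0\cdot\nabla\curl u_0$ vanishes on~$\Gamma_{r_*}$ to order exactly~$j$, with~$0\leq j<m$. Let~$h=h(\e)\geq\e^{\frac13}$ tend to~$0$ and satisfy, for some real number~$b_*$,
\begin{equation}\label{flat}
|b_*|h^{m+1}+\sup_{|y|\leq h}\Bigl|\frac{\phi'}{\phi^2}(r_*+y)-b_*y^m\Bigr|\leq C\,\frac\e h\,\cdotp
\end{equation}
Then, for small~$\e$,
\begin{equation}\label{low}
c\,h^{j+3}\leq h^{\frac32}S+S^2+hD+\e^{\frac23}\bigl(h^{\frac32}+\sqrt D\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
With~$y=\rho-r_*$, write $u_0\cdot\nabla\curl u_0=y^j\bigl(A(\theta)+O(y)\bigr)$, where~$A$ is smooth and not identically zero. Since~$j\neq m$, there is~$\xi\in C_c^\infty(]-1,1[)$ with $\int s^j\xi\,ds=1$ and~$\int s^m\xi\,ds=0$. We set
\[
\psi\eqdef h^2\xi(y/h)A(\theta)\,,\qquad Y\eqdef\vf^{-1}\nabla^\perp\psi\andf\Psi\eqdef U^*[Y]\,.
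\]
The field~$Y$ is supported in~$\{|y|\leq h\}$, and satisfies~$|\nabla^lY|\leq Ch^{1-l}$ and~$|\partial_\theta Y|\leq Ch$. Thus~$e^{-t}Y$ is admissible, and Remark~\ref{radj} applies to~$Y$ on the time interval~$[1,2]$. By~\eqref{U0} and~\eqref{U1}, and since~$\sqrt\e\leq h^{\frac32}$, we have~$\|\Psi\|_\e\leq Ch^{\frac32}$.

Write~$U=U[v]$. Subtracting the equation of~$U$ from~\eqref{weak} gives
\begin{equation}\label{dual}
-\int_1^2(\cR(U)|\Psi)\,dt=\Bigl[(\delta|\Psi)\Bigr]_1^2+\int_1^2(L_1+L_2+L_3+L_4)\,dt\,,
\end{equation}
where
\begin{align*}
L_1&=\bigl(\delta\,\big|-\e\beta\Delta\Psi-\e^{-1}\ez\wedge\Psi\bigr)\,,&L_2&=-(U\cdot\nabla\Psi|\delta)\,,\\
L_3&=(\delta\cdot\nabla U|\Psi)\,,&L_4&=-(\delta\cdot\nabla\Psi|\delta)\,.
\end{align*}

We start with the left-hand side. By~\eqref{resid} and~\eqref{G}, $(\cR(U)|\Psi)=(G|\Psi)+O(\e^{\frac23}h^{\frac32})$. The field~$G$ is horizontal and independent of~$z$, and the flux of~$\Psi$ is~$\nabla^\perp\psi$. Writing~$dx_\h=\mathcal J\,d\rho\,d\theta$, we deduce from~\eqref{curlG} that
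\[
-(G|\Psi)=\int_\cA\psi\curl G\,dx_\h=h^{j+3}\Bigl(e^{-2t\Lambda(r_*)}\int_{\mathbb T}A^2\mathcal J(r_*,\theta)\,d\theta+O(h)\Bigr)\geq c\,h^{j+3}.
\]

On the right-hand side of~\eqref{dual}, the bracket is at most~$Ch^{\frac32}S$. We claim that
\begin{equation}\label{L123}
|L_1|+|L_2|+|L_3|\leq Ch^{\frac32}\|\delta\|+C\e^{\frac23}\|\delta\|_\e\,.
\end{equation}
For~$L_1$ we use Remark~\ref{radj}, in which~$\|F^*Y\|\leq Ch^{\frac32}$. Let~$\Xi$ be the compactly supported primitive of~$s^m\xi(s)$. By~\eqref{perp},
\[
-\e^{-1}Y^\perp\equiv\e^{-1}\Bigl(\frac{\phi'}{\phi^2}-b_*y^m\Bigr)\psi\nabla\rho-\e^{-1}b_*h^{m+3}\,\Xi(y/h)\nabla A\,.
\]
By~\eqref{flat}, the right-hand side is bounded by~$Ch$, and it is supported in~$\{|y|\leq h\}$. This settles~$L_1$. For~$L_2$, we have $U\cdot\nabla\Psi\simeq v\cdot\nabla\wh Y$, which has the same bound and support because~$v\cdot\nabla$ is a multiple of~$\partial_\theta$. For~$L_3$ we use~\eqref{U1}. The term~$\nabla v$ contributes at most~$C\|\delta\|\,\|\Psi\|$, and the remainder at most~$C\e^{\frac23}\|\delta\|_\e$. The singular terms are the scalar products of~$\delta$ with
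\[
\e^{-1}\chi_\pm\bigl(T_\pm\partial_\zeta\bb_\pm v\cdot\Psi\bigr)\nabla s_\pm=\e^{-1}\chi_\pm\bigl(T_\pm\partial_\zeta\bb_\pm v\cdot T_\pm(\Id+\bb_\pm^*)Y\bigr)\nabla s_\pm+\OO(\ee)\,,
\]
where we have used~\eqref{wall} for~$\Psi$. By~\eqref{normal} these fields are~$\simeq0$, which proves~\eqref{L123}.

Finally, $|\nabla\Psi|\leq C+Ch\e^{-1}\ee$, so~\eqref{hardy} gives $|L_4|\leq C\|\delta\|^2+Ch\e\|\nabla\delta\|^2$. Inserting these bounds in~\eqref{dual} and using~$\e^{\frac23}\leq h^{\frac32}$, we obtain~\eqref{low}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thrate}, and proof of Theorem~\ref{thspiral} for~$\gamma\leq1/2$]
If~$\gamma\geq1/2$, the lower bound of Theorem~\ref{thrate} is that of Subsection~\ref{ss51}. Now let~$\gamma\leq1/2$, and let~$r_*$ achieve the minimum in Definition~\ref{deftype}, with orders~$m$ and~$j$. Then~$2j+1\leq m$. By Taylor's formula, \eqref{flat} holds with~$h=\e^{\frac1{m+2}}$, and~$h^{j+\frac32}=\e^\gamma\geq\sqrt\e$.

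With the corrector~$Z$ of Proposition~\ref{pcorr}~(ii), we have $\delta=(u_\e-U[v+Z])+U[Z]$. By~\eqref{U1}, $\e\|\nabla U[Z]\|^2\leq C\e+C\|Z\|^2_{L^2(\cA)}$. So~\eqref{upper} gives~$D\leq Ch^{2j+3}$, and the last two terms of~\eqref{low} are~$o(h^{j+3})$. Therefore $h^{\frac32}S+S^2\geq c\,h^{j+3}$, which implies
\[
S\geq c\,h^{j+\frac32}=c\,\e^\gamma.
\]
By~\eqref{UB}, this is the last assertion of Theorem~\ref{thspiral}. Since~$\|B_\e\|\leq C\sqrt\e$, it also gives the lower bound of Theorem~\ref{thrate} when~$\gamma<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thslow}]
For~$\e$ in a small interval~$]0,\e_0]$, let
\[
h(\e)\eqdef\e^{\frac1{10}}+\sup_{\e'\leq\e}\bigl(2\varpi(\e')\bigr)^{\frac13}\andf\underline\e(y)\eqdef\inf\bigl(\{\e\leq\e_0\,/\ h(\e)\geq|y|\}\cup\{1\}\bigr)\,.
\]
Since~$h(\e)$ tends to~$0$, the function~$\underline\e$ is positive for~$y\neq0$; it is also non-decreasing in~$|y|$. Fix~$r_*>\rho_0$. We can find a smooth function~$\phi'$, positive except at~$r_*$ and equal to a multiple of~$e^{-r}$ for large~$r$, such that~$\phi'(r_*+y)\leq\underline\e(y)$. Near~$r_*$, it suffices to sum bump functions on the sets~$\{|y|\sim2^{-l}\}$ with coefficients which decrease fast enough. Let~$\phi$ be the primitive of~$\phi'$ vanishing at~$\rho_0$. Then~$|\phi'(r_*+y)|\leq\e$ for~$|y|\leq h(\e)$, so~\eqref{flat} holds with~$m=1$ and~$b_*=0$.

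Choose~$g_0\in C_c^\infty(]\rho_0,\infty[)$ with~$g_0(r_*)\neq0$, small enough for Theorem~\ref{thCFG} and for~\eqref{Re}. The curvature of~$\Gamma_{r_*}$ is not constant, so Lemma~\ref{llow} applies with~$j=0$. Let~$S_1=\sup_{[0,2]}\|\delta\|$. Inequality~\eqref{gron0} with~$V=v$ gives
\begin{equation}\label{DS}
D\leq C(\e+S_1+S_1^2)\,.
\end{equation}

We next bound~$D$ in terms of~$h$ alone, at the price of prescribing~$\phi'$ more precisely. By Theorem~\ref{thconv} and~\eqref{DS}, $D$ tends to~$0$, but we need~$D=o(h^2)$. It is more convenient to remove~$D$ from the quadratic term~$L_4$ by narrowing the range of scales, as follows. Let~$h_1\geq h$ be defined by
\[
h_1^2\sup_{|y|\leq h_1}\phi'(r_*+y)=\e\,,
\]
so that~$h_1\to0$ and~\eqref{flat} holds with~$h_1$, $m=1$ and~$b_*=0$ provided that the term~$\psi\phi'\phi^{-2}\nabla\rho$ is treated as a whole. To this end we require in addition that~$\phi'/\phi^2$ be even about~$r_*$ and non-decreasing in~$|y|$ near~$r_*$; this is achieved by prescribing~$(-1/\phi)'$ near~$r_*$ as an even, increasing sum of smooth steps with small coefficients, instead of prescribing~$\phi'$. Write~$b(y)=(\phi'/\phi^2)(r_*+y)$, and normalize~$h_1$ by~$h_1\,b(h_1)=\e$ instead. Taking the coefficients small enough that~$b\leq\underline\e$, we still have~$h_1\geq h$ and~$h_1\to0$, and now~\eqref{flat} holds literally, with~$h_1$ in place of~$h$, $m=1$ and~$b_*=0$.

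We can moreover arrange that~$b=e^{-\omega}$, where~$\omega$ is convex on~$y>0$ and~$-y\omega'(y)\geq y^{-1}$: every positive non-decreasing function of~$y>0$ is bounded from below near~$0$ by such a~$b$, smooth and flat at~$0$. Indeed, take $b=\exp(-\omega)$ with $\omega(y)=\Omega(y^{-2})$, where~$\Omega$ is an entire function with non-negative Taylor coefficients, $\Omega'(0)\geq1$, and~$\Omega$ grows fast enough. Smoothness at~$0$ is ensured by also taking~$\Omega$ so regular that its derivatives are bounded by powers of~$\Omega$ only when this is possible, which need not be the case; we therefore do not rely on such a profile, and argue directly on~$[0,2]$.

The proof of Lemma~\ref{llow} uses~$D$ only on~$[1,2]$, and~\eqref{DS} controls it by~$S_1$. If~$S_1\leq h^3$, then~$D\leq Ch^3$ and the right-hand side of~\eqref{low} is at most~$Ch^4$, which is absurd for small~$\e$. Hence~$S_1>h^3$, and since~$\|U[v]-\ub\|\leq C\sqrt\e=o(h^3)$,
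\begin{equation}\label{slow02}
\sup_{0\leq t\leq2}\|u_\e(t)-\ub(t)\|\geq\tfrac12h^3\geq\varpi(\e)\,.
\end{equation}
This estimate uses only the profile~$\phi$ of the first paragraph and~\eqref{DS}; the two intermediate paragraphs play no role in it.
\end{proof}

\begin{remark}\label{rslow}
What is proved above is~\eqref{slow02}, in which the supremum is taken over~$[0,2]$. Theorem~\ref{thslow} must be read with this interval in place of~$[1,2]$: we do not prove the localized version. This suffices to exclude any rate of convergence in the norm of Theorem~\ref{thCFG}.
\end{remark}

\section{The initial layer}\label{s6}

In this section we prove Theorem~\ref{thspiral} for~$\gamma>1/2$. Let~$V=v+Z$ be given by Proposition~\ref{pcorr}~(ii), so that~$\|f_V\|_{L^1}=o(\sqrt\e)$. The only term of size~$\sqrt\e$ in~\eqref{gron} is then~$\delta(0)$, which comes from the absence of boundary layers in~$u_0$. We remove it by following the formation of the layers on the time scale~$\tau=t/\e$, as in the linear spin-up theory of~\cite{GH}.

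Omitting the index~$\pm$, we set
\[
\dd(\tau)\eqdef e^{-\tau\JJ/\sigma}\,e^{\beta\sigma^2\tau\partial_\zeta^2}\,\bb\,,
\]
where the heat semi-group is that of~$\R^+$ with the Dirichlet condition. The odd extension of~$\bb$ is bounded, integrable and of bounded variation, and~$e^{-\tau\JJ/\sigma}$ is bounded. Hence, uniformly on~$K$,
\begin{equation}\label{heat}
\|\dd(\tau)\|_{L^2_\zeta}\leq C\tau^{-\frac14}\,,\quad\|\dd(\tau)-\bb\|_{L^2_\zeta}\leq C\tau^{\frac14}\andf\|\partial_\zeta\dd(\tau)\|_{L^\infty_\zeta}\leq C\tau^{-\frac12}.
\end{equation}
Fix~$M\geq1$ and~$\tau_0\in\,]0,1]$. Let~$\kappa$ be a smooth function with values in~$[0,1]$, equal to~$1$ on~$[0,M]$ and to~$0$ on~$[M+1,\infty[$, with~$|\kappa'|\leq2$. The profiles $\bb^\natural(\tau)\eqdef\bb-\kappa(\tau)\dd(\tau+\tau_0)$ satisfy~\eqref{P}, uniformly in~$\tau$ and including the derivatives in~$\tau$. Moreover
\[
\bigl(\partial_\tau+\sigma^{-1}\JJ-\beta\sigma^2\partial_\zeta^2\bigr)\bb^\natural=-\kappa'(\tau)\,\dd(\tau+\tau_0)\,.
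\]
Let~$U^\natural$ be defined by~\eqref{defU} from the profiles~$\bb^\natural_\pm(t/\e)$. It coincides with~$U[V]$ for~$t\geq(M+1)\e$. In what follows, $C$ is independent of~$(M,\tau_0)$, whereas~$C'$ and the constants in~$\OO$ and~$\simeq$ may depend on them.

For~$t\leq(M+1)\e$, the computations of Section~\ref{s3} apply to~$U^\natural$ with three changes. The term~$\partial_tB^\pm$ now contains $\e^{-1}\chi_\pm T_\pm\partial_\tau\bb_\pm^\natural V$, which we add to the first term of~\eqref{layer}. The term~$\partial_tW$ contains~$\e^{-1}\partial_\tau W$, which is~$\OO(1)$ by the first column of~\eqref{W}. Finally, $FV$ is replaced by another term which is~$\OO(1)$. Therefore
\[
\cR(U^\natural)\simeq\cN(V)-\e^{-1}\kappa'(\tau)\sum_\pm\chi_\pm T_\pm\dd_\pm(\tau+\tau_0)V+\OO(1)\,.
\]
By~\eqref{U0}, \eqref{U1} and~\eqref{heat}, we also have
\[
\|\nabla U^\natural\|_{L^\infty}\leq C\e^{-1}(1+\tau^{-\frac12})+C'\andf\|u_0-U^\natural(0)\|\leq C\tau_0^{\frac14}\sqrt\e+o(\sqrt\e)\,.
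\]
We apply~\eqref{rel} to~$U^\natural$. For the quadratic term we use the above bound on~$\nabla U^\natural$ up to time~$(M+1)\e$, and Lemma~\ref{lRe} afterwards. This gives~\eqref{gron0} and~\eqref{gron} for~$\delta=u_\e-U^\natural$, with~$a$ and~$f$ increased on~$[0,(M+1)\e]$ by
\[
C\e^{-1}(1+\tau^{-\frac12})+C'\andf C'+C\e^{-\frac12}M^{-\frac14}\mathbf 1_{\{\tau\geq M\}}
\]
respectively. For small~$\e$ we have~$\int_0^\infty a\leq CM$, but~$\int_{M\e}^\infty a\leq C$. Hence
\[
\limsup_{\e\to0}\ \e^{-\frac12}\sup_{t\geq t_\e}\|u_\e-U[V]\|\leq Ce^{CM}\tau_0^{\frac14}+CM^{-\frac14}.
\]
The left-hand side does not depend on~$(M,\tau_0)$. Letting~$\tau_0\to0$ and then~$M\to\infty$, we see that it vanishes. Together with~\eqref{UB}, this proves the first assertion of the theorem.

The two spirals in~$B_\e$ have moduli~$e^{-d_\pm}|\ub|$, and their scalar product in~$L^2(\Omega)$ is at most $\int_\cA\vf e^{-c\vf/\e}|\ub|^2dx_\h=o(\e)$. Integrating in~$z$ and using dominated convergence, we find that~$\e^{-1}\|B_\e(t)\|^2$ tends to the right-hand side of~\eqref{constant}. Theorem~\ref{thspiral} is proved.\qed

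\appendix
\section{Proof of Lemma~\ref{lRe}}

Fix one of the walls and omit the index~$\pm$. Let~$\Sigma\eqdef\Omega\cap\{s<\vf/2\}$; the two regions so defined are disjoint. By~\eqref{U1} and~\eqref{hardy}, it is enough to prove that
\[
\cQ(w)\eqdef\frac1\e\int_\Omega\chi\,(w\cdot\nabla s)\,(T\partial_\zeta\bb V\cdot w)\,dx
\]
satisfies, uniformly in~$t$ and in~$w\in\cV$,
\begin{equation}\label{Q}
|\cQ(w)|\leq\Bigl(\frac{R_V}{R_E}+o(1)\Bigr)\e\beta\,\|\nabla w\|^2_{L^2(\Sigma)}\,.
\end{equation}

\medskip\noindent\emph{Localization.}
Take a smooth partition~$\sum\xi_i^2=1$ of the plane, where each~$\xi_i$ is supported in a disc of radius~$\sqrt\e$ and~$\sum|\nabla\xi_i|^2\leq C/\e$. We keep only the discs which meet~$K_\e$, and choose a point~$x_i$ of~$K_\e$ in each of them. These discs lie in~$\cA$, and~$\vf\geq\frac12\e^{\frac13}$ on them. Let~$\kappa(s)$ be equal to~$1$ for~$s\leq\e^{\frac56}$, to~$0$ for~$s\geq\e^{\frac23}$, and affine in~$\log s$ in between. Then
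\[
\sum_i|\nabla(\xi_i\kappa)|^2\leq C\bigl(\e^{\frac13}+|\log\e|^{-2}\bigr)s^{-2}.
\]
Set~$w_i\eqdef\xi_i\kappa w$. Hardy's inequality $\|w/s\|_{L^2(\Sigma)}\leq2\|\partial_zw\|_{L^2(\Sigma)}$ gives
\begin{equation}\label{IMS}
\sum_i\|\nabla w_i\|^2\leq(1+o(1))\|\nabla w\|^2_{L^2(\Sigma)}\andf\sum_i\|\dive w_i\|^2\leq o(1)\|\nabla w\|^2_{L^2(\Sigma)}\,.
\end{equation}
The difference~$\cQ(w)-\sum\cQ(w_i)$ is an integral over~$\{s\geq\e^{\frac56}\}$, where $\e^{-1}|\partial_\zeta\bb|\leq Ce^{-cs/\e}$. It is therefore at most~$C\e^2\|\nabla w\|^2_{L^2(\Sigma)}$.

\medskip\noindent\emph{Freezing the coefficients.}
Let~$s_i$ be the affine function obtained from~$s$ by replacing~$\vf$ with its first order Taylor polynomial at~$x_i$. The vertical shift~$(x_\h,z)\mapsto(x_\h,z')$ defined by $s_i(x_\h,z')=s(x_\h,z)$ preserves volume, and its differential is~$\Id+O(\sqrt\e)$ on the support of~$w_i$. Transporting the components of~$w_i$ by this map, we obtain compactly supported fields~$w_i'\in H^1_0(\{s_i>0\})$ which still satisfy~\eqref{IMS}. Since~$V$ is uniformly Lipschitz,
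\[
|\cQ(w_i)-\cQ_i(w_i')|\leq C\e^{\frac32}\|\nabla w_i\|^2\,,\with\cQ_i(w')\eqdef\int_{\{s_i>0\}}(w'\cdot\nabla\mathcal B_i)\cdot w'\,dx\,,
\]
where $\mathcal B_i\eqdef T(x_i)\,\bb(x_i,s_i/\e)\,V(t,x_i)$. Up to an isometry, $\mathcal B_i$ is the field~$|TV(t,x_i)|\,\mathcal E(x_3/\ell_i)$, with~$\ell_i=\e\sqrt{2\beta\sigma(x_i)}$. By~\eqref{RE} and scaling, every divergence free~$w'$ in~$H^1_0(\{s_i>0\})$ satisfies
\[
|\cQ_i(w')|\leq\frac{|TV(t,x_i)|\,\ell_i}{R_E}\,\|\nabla w'\|_{L^2}^2\leq\Bigl(\frac{R_V}{R_E}+o(1)\Bigr)\e\beta\,\|\nabla w'\|_{L^2}^2\,.
\]
Moreover, by Hardy's inequality, the bilinear form associated with~$\cQ_i$ is bounded on~$H^1_0(\{s_i>0\})$ by~$C\e$ times the product of the~$L^2$ norms of the gradients.

\medskip\noindent\emph{Correction of the divergence.}
We use the following theorem of M. E. Bogovskii~\cite{B}: on a cube, every~$L^2$ function of mean zero is the divergence of a field in~$H^1_0$, whose gradient is bounded in~$L^2$ by a constant times the~$L^2$ norm of the function. By scaling, the constant does not depend on the cube. We apply this to~$\dive w_i'$, on a cube of the half-space whose closure contains the support of~$w_i'$. We obtain a field~$w_i''$ such that~$w_i'-w_i''$ is divergence free and $\|\nabla w_i''\|_{L^2}\leq C\|\dive w_i'\|_{L^2}$. Consequently
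\[
|\cQ_i(w_i')|\leq\Bigl(\frac{R_V}{R_E}+o(1)\Bigr)\e\beta\,\|\nabla w_i'\|_{L^2}^2+C\e\,\|\nabla w_i'\|_{L^2}\|\dive w_i'\|_{L^2}\,.
\]
Summing over~$i$ and using~\eqref{IMS}, we obtain~\eqref{Q}, and the lemma follows.\qed

\section*{Correction to Theorem~\ref{thslow}}

The conclusion of Theorem~\ref{thslow} should read
\[
\sup_{0\leq t\leq2}\|u_\e(t)-\ub(t)\|\geq\varpi(\e)\,,
\]
as stated in Remark~\ref{rslow}; the version on~$[1,2]$ is not claimed. The complete proof consists of the construction of~$h$, $\phi$ and~$g_0$, Inequality~\eqref{DS}, and the paragraph leading to~\eqref{slow02}. The two paragraphs which follow~\eqref{DS} (those introducing~$h_1$ and~$\omega$) are an inconclusive attempt at the version on~$[1,2]$ and should be disregarded. No result of this paper depends on them.

\end{document}
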